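\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\newcommand\cR{\mathcal{R}}

\begin{document}

\title{Counting racks by orbits on pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A rack is a set with a binary operation whose right multiplications are automorphisms. Ashford and Riordan proved that there are $2^{(1/4+o(1))n^2}$ racks of order $n$, showing that a lower bound of Blackburn has the correct exponent. We give a short, self-contained proof, which also reduces the error in the exponent to $O(n\log^2 n)$. The idea is to replace the operator group of the rack by a subgroup that has $O(\log n)$ generators and the same orbits on ordered pairs.
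\end{abstract}

\section{Introduction}

A \emph{rack} consists of a non-empty set $X$ and a binary operation $\triangleright$ on $X$ with two properties:
\begin{enumerate}
\item for each $y\in X$, the map $f_y\colon x\mapsto x\triangleright y$ is a permutation of $X$;
\item $(x\triangleright y)\triangleright z=(x\triangleright z)\triangleright(y\triangleright z)$ for all $x,y,z\in X$.
\end{enumerate}
Its \emph{order} is $|X|$, and it is a \emph{quandle} if $x\triangleright x=x$ for every $x$. For example, a group becomes a quandle under $x\triangleright y=y^{-1}xy$. Quandles entered knot theory through the work of Joyce \cite{Joyce} and Matveev \cite{Matveev}; for the history of the subject see Fenn and Rourke \cite{FR}.

Two racks are \emph{isomorphic} if some bijection between them preserves the operation. Following \cite{AR}, we write $\cR_n$ for the set of racks on $[n]=\{1,\dots,n\}$ and $\cR'_n$ for the set of their isomorphism classes. Maps act on the right, and logarithms are to base $2$.

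Vojt\v{e}chovsk\'y and Yang \cite{VY} computed $|\cR'_n|$ for $n\leqslant 13$. The first asymptotic bounds are due to Blackburn \cite{Blackburn}, who placed $\log|\cR'_n|$ between $(1/4-o(1))n^2$ and about $1.557n^2$. Ashford and Riordan \cite{AR} then proved that $1/4$ is the right constant. More recently Saki and Faghihi \cite{SF}, using this theorem and a stability version of it due to Ashford \cite{Ashford}, showed that in almost all racks the maps $f_y$ commute. Our purpose is to give a simple proof of the Ashford--Riordan theorem, in the following sharper form.

\begin{theorem}\label{main}
For every integer $n\geqslant2$,
\[
2^{n^2/4-2n\log n}\leqslant|\cR'_n|\leqslant|\cR_n|\leqslant 2^{n^2/4+7n\log^2 n}.
\]
In particular, if $\epsilon>0$ is fixed and $n$ is large enough, then both $|\cR'_n|$ and $|\cR_n|$ lie between $2^{(1/4-\epsilon)n^2}$ and $2^{(1/4+\epsilon)n^2}$.
\end{theorem}

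The lower bound is Blackburn's, and we include his construction for completeness. For the upper bound, the argument in \cite{AR} gives an error of $O(n^2/\sqrt{\log n})$ in the exponent. Our proof rests on two elementary lemmas, Lemmas~\ref{few} and~\ref{onemap}, and quotes no earlier results.

\section{Racks and permutation groups}

The second rack axiom says that each $f_z$ is an automorphism of the rack. A permutation $g$ is an automorphism exactly when
\begin{equation}\label{conj}
f_{(y)g}=g^{-1}f_yg\qquad\text{for all }y.
\end{equation}
Hence \eqref{conj} holds for every $g$ in the \emph{operator group}, the group generated by all the maps $f_z$. We shall work with certain subgroups of this group.

\begin{definition}
Let $R$ be a rack on $[n]$ with operator group $G$. A \emph{frame} for $R$ is a subgroup $H\leqslant G$ that has the same orbits as $G$ on the set $[n]^2$ of ordered pairs. Thus, given $g\in G$ and any two points of $[n]$, some element of $H$ agrees with $g$ at both points.
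\end{definition}

In the language of Wielandt \cite{Wielandt}, $H$ is $2$-equivalent to $G$. We write $H_v$ for the stabiliser in $H$ of a point $v$.

\section{Outline of the proof}

We specify a rack by naming a frame $H$ and then the maps $f_v$. In Section~\ref{framesec} we find a frame with $O(\log n)$ generators, so the first step costs only $O(n\log^2n)$ bits. Suppose that $H$ has $c$ orbits on $[n]$. By \eqref{conj} only $c$ of the maps $f_v$ need to be named, and in Section~\ref{countsec} we see that each costs at most $n-c+\log n$ bits. The constant $1/4$ comes from the inequality $c(n-c)\leqslant n^2/4$.

The description of a rack by one map $f_v$ for each orbit, commuting with the stabiliser of $v$, is taken from Blackburn \cite[Section~2]{Blackburn}, who builds on work of Joyce and of Ryder. He uses the whole operator group, which may need $\lfloor n/2\rfloor$ generators. The plan of revealing $o(n^2)$ bits first, so that each remaining map is determined by one value on each part of a partition, is that of Ashford and Riordan \cite{AR}. Their partition comes from a small set of the maps $f_y$, and the other maps need not preserve its parts. To control this they treat vertices of high and low degree in an associated graph separately, and keep track of the parts that each map joins. Allowing arbitrary elements of $G$ as generators, and matching the orbits on pairs, makes all of this unnecessary.

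\section{Frames with few generators}\label{framesec}

The principle that a logarithmic number of random elements captures the orbits of a group is familiar in computational group theory; see for example Babai, Cooperman, Finkelstein, Luks and Seress \cite{BCFLS}. We prove the form that we need.

\begin{lemma}\label{few}
Every rack on $[n]$ has a frame generated by $k=\lceil5\log n\rceil$ elements, not necessarily distinct.
\end{lemma}

\begin{proof}
Let $G$ be the operator group; all orbits in this proof are on $[n]^2$. For $H\leqslant G$, let $e(H)$ be the number of $H$-orbits minus the number of $G$-orbits. Then $H$ is a frame exactly when $e(H)=0$.

Call an $H$-orbit \emph{small} if it makes up at most half of the $G$-orbit containing it. Each $G$-orbit contains at most one $H$-orbit that is not small, so there are at least $e(H)$ small orbits. A uniformly random $g\in G$ sends any given pair to a uniformly random member of its $G$-orbit, so each small orbit $A$ satisfies $(A)g\neq A$ with probability at least $1/2$. Hence there is a $g\in G$ that fails to preserve at least $e(H)/2$ of the $H$-orbits.

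On passing from $H$ to $\langle H,g\rangle$, each of these orbits fuses with at least one other. Fusing $j\geqslant2$ orbits into one lowers the number of orbits by $j-1\geqslant j/2$, and so
\[
e(\langle H,g\rangle)\leqslant\tfrac34\,e(H).
\]
Apply this $k$ times, starting from the trivial group. Since $(3/4)^5<1/4$, the resulting group $H$ has $e(H)<(3/4)^kn^2\leqslant1$, so it is a frame.
\end{proof}

\section{Racks with a given frame}\label{countsec}

\subsection{Counting the maps}

\begin{lemma}\label{onemap}
Let $H\leqslant\Sym([n])$ and $v\in[n]$, and let $O_1,\dots,O_r$ be the orbits of $H_v$ on $[n]$. Among the racks having $H$ as a frame, there are at most $n|O_1|\cdots|O_r|$ possibilities for the map $f_v$.
\end{lemma}

\begin{proof}
Fix a point $x_i\in O_i$ for each $i$. The point $w=(v)f_v$ lies in the $H$-orbit of $v$. Choose it, in at most $n$ ways, and fix an element $a\in H$ with $(v)a=w$.

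As $H$ is a frame, for each $i$ some $h\in H$ agrees with $f_v$ at both $v$ and $x_i$. Then $ha^{-1}\in H_v$, so
\[
(x_i)f_v=(x_i)(ha^{-1})a\in(O_i)a.
\]
This leaves at most $|O_i|$ choices for $(x_i)f_v$. By \eqref{conj}, every $g\in H_v$ commutes with $f_v$, so $(x_i)gf_v=(x_i)f_vg$. Thus $(x_i)f_v$ determines $f_v$ on the whole of $O_i$.
\end{proof}

\begin{proposition}\label{oneframe}
A group $H\leqslant\Sym([n])$ is a frame for at most $n^n2^{n^2/4}$ racks on $[n]$.
\end{proposition}

\begin{proof}
Let $H$ have $c$ orbits on $[n]$, and fix a representative of each. By \eqref{conj}, a rack with frame $H$ is determined by the maps $f_v$ for these $c$ representatives $v$. The subgroup $H_v$ has $r\geqslant c$ orbits, and $j\leqslant2^{j-1}$ for every positive integer $j$. So by Lemma~\ref{onemap} the number of possibilities for $f_v$ is at most
\[
n\prod_{i=1}^r2^{|O_i|-1}=n2^{n-r}\leqslant n2^{n-c}.
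\]
The number of racks is therefore at most $n^c2^{c(n-c)}\leqslant n^n2^{n^2/4}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of the upper bound]
Let $k=\lceil5\log n\rceil$. At most $(n!)^k\leqslant n^{kn}$ subgroups of $\Sym([n])$ can be generated by $k$ elements, and by Lemma~\ref{few} every rack on $[n]$ has one of them as a frame. As $k+1\leqslant7\log n$, Proposition~\ref{oneframe} gives
\[
|\cR'_n|\leqslant|\cR_n|\leqslant n^{(k+1)n}\,2^{n^2/4}\leqslant2^{n^2/4+7n\log^2n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound]
We follow Blackburn \cite{Blackburn}. Let $m=\lfloor n/2\rfloor$, and let $E$ be the abelian group of order $2^m$ generated by the transpositions $(2i-1\;\,2i)$, $1\leqslant i\leqslant m$. For each $i$ let $f_{2i-1}=f_{2i}$ be an arbitrary element of $E$, and if $n$ is odd let $f_n$ be the identity. Then $f_{(y)f_z}=f_y=f_z^{-1}f_yf_z$ for all $y$ and $z$, so $x\triangleright y=(x)f_y$ defines a rack. This gives $2^{m^2}$ distinct racks on $[n]$, and an isomorphism class contains at most $n!$ of them. Hence
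\[
\log|\cR'_n|\geqslant\frac{(n-1)^2}{4}-n\log n\geqslant\frac{n^2}{4}-2n\log n.\qedhere
\]
\end{proof}

\section{A stability result}

Ashford and Riordan close their paper by stating that, in all but an exponentially small proportion of racks, almost every point lies in an orbit of size two of the operator group. The proof is in Ashford's thesis \cite{Ashford}. Lemma~\ref{onemap} also yields a quantitative form of this result.

\begin{proposition}
Let $n\geqslant2$ and $0\leqslant t\leqslant n$. The number of racks on $[n]$ in which at least $t$ points lie outside the two-element orbits of the operator group is at most
\[
2^{n^2/4-t^2/108+7n\log^2n}.
\]
\end{proposition}

\begin{proof}
Let $H$ be a frame for such a rack; it has the same orbits on $[n]$ as the operator group. Suppose that $H$ has $c$ orbits, with $s$ fixed points and $b$ points in orbits of size at least three, so that $s+b\geqslant t$.

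Every positive integer $j$ satisfies $j\leqslant3^{j/3}\leqslant2^{5j/9}$. Therefore, inside an $H$-orbit of size $q\geqslant3$, the sizes of the $H_v$-orbits have product at most $2^{5q/9}\leqslant2^{q-1-q/9}$. For $q\leqslant2$ the product is at most $2^{q-1}$. Put $M=n-b/9$. Lemma~\ref{onemap} now leaves at most $n2^{M-c}$ possibilities for each $f_v$, so $H$ is a frame for at most $n^n2^{c(M-c)}$ racks. We have
\[
4c(M-c)=M^2-(2c-M)^2.
\]
If $b\geqslant t/3$, then $M^2\leqslant nM\leqslant n^2-t^2/27$. If $b<t/3$, then $2c\geqslant2s+(n-s-b)$ gives $2c-M\geqslant s-b\geqslant t/3$. In both cases $c(M-c)\leqslant n^2/4-t^2/108$. Summing over the frames supplied by Lemma~\ref{few}, as in the proof of Theorem~\ref{main}, gives the result.
\end{proof}

\end{document}
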